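# A short proof that the Borodin–Gorin and Hallnäs–Ruijsenaars integrals agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherepanov and Khoroshkin proved that the interlacing integral of Borodin and Gorin for the $\mathfrak{gl}_n$ Heckman–Opdam function equals the Hallnäs–Ruijsenaars integral, up to an explicit product of gamma functions. We give a short, self-contained proof that uses only partial fractions, Euler's gamma integral and the Fubini–Tonelli theorem. Convergence and symmetry in the spectral parameters, which were inputs to the earlier proof, come out as consequences.

## 1. The theorem

Fix real $x_1<\dots<x_n$. Consider real arrays with rows $y_m=(y_{m1},\dots,y_{mm})$, where $y_n=x$ and $y_0$ is empty. For tuples $y,z$ write $\underline y=\sum_j y_j$ and

$$
D(y)=\prod_{j<k}|2\sinh\pi(y_j-y_k)|,
$$

$$
\mathrm{Ch}(y,z)=\prod_{j,k}2\cosh\pi(y_j-z_k),\qquad
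\mathrm{Sh}(y,z)=\prod_{j,k}|2\sinh\pi(y_j-z_k)|.
$$

Empty products equal $1$. For tuples $a,b$ of lengths $m,m-1$, the relation $b\prec a$ means $a_1<b_1<a_2<\dots<b_{m-1}<a_m$.

For $\lambda\in\mathbb C^n$ put $e_m=\exp\big(2\pi\mathrm i\lambda_m(\underline{y_m}-\underline{y_{m-1}})\big)$. The integrals of Hallnäs–Ruijsenaars [HR] and Borodin–Gorin [BG], normalized as in [CK], are

$$
\Psi_\lambda(x)=\int_{\mathbb R^{n(n-1)/2}}\ \prod_{m=1}^{n}\frac{(2\pi\Gamma(g))^{m-1}}{(m-1)!}\,e_m\,D(y_{m-1})^{2g}\,\mathrm{Ch}(y_m,y_{m-1})^{-g}\,dy_{m-1},\tag{1}
$$

$$
\Psi^*_\lambda(x)=\int_{y_1\prec\dots\prec y_n}\ \prod_{m=1}^{n}\Big(\frac{2\pi}{\Gamma(g)}\Big)^{m-1}e_m\,D(y_m)^{1-2g}D(y_{m-1})\,\mathrm{Sh}(y_m,y_{m-1})^{g-1}\,dy_{m-1}.\tag{2}
$$

**Theorem.** *Let $\operatorname{Re}g>0$. The integral (2) converges absolutely for every $\lambda\in\mathbb C^n$. The integral (1) converges absolutely if and only if*

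$$
|\operatorname{Im}(\lambda_j-\lambda_k)|<\operatorname{Re}g\qquad\text{for all }j,k.\tag{3}
$$

*In this domain both integrals are symmetric in $\lambda_1,\dots,\lambda_n$, and*

$$
\Psi^*_\lambda(x)=\prod_{j\ne k}\Gamma\big(g+\mathrm i(\lambda_j-\lambda_k)\big)^{-1}\,\Psi_\lambda(x).\tag{4}
$$

Identity (4) is the main theorem of Cherepanov and Khoroshkin [CK, Theorem 3.1]. The display there omits the shift by $g$. This is a misprint: the shift appears in their introduction and their Proposition 3.2, and without it the right side would vanish at $\lambda=0$.

Belousov, Cherepanov, Derkachov and Khoroshkin [BCDK] had shown earlier that, for $g>0$, the right side of (4) is $\prod_{k=1}^n\frac{\Gamma(g)}{\Gamma(kg)}$ times the Heckman–Opdam function normalized to $1$ at the origin. They also equated (1) with a Mellin–Barnes integral. As in [CK], identity (4) transfers both statements to $\Psi^*$. Neither statement is used below.

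## 2. Earlier proofs, and what is new

I know of two earlier routes to (4).

**The direct proof in [CK].** Following the relativistic argument of [BDKK, IV], it writes (1) and (2) as products of raising operators and exchanges operators of the two kinds. It needs three substantial ingredients.

1. *The exchange relation.* This is obtained by sending two nodes to infinity in Dixon's transformation [D], which is quoted as a degeneration of Rains's elliptic transformation [R].
2. *Estimates that justify Fubini's theorem.* These comprise a singular-integral inequality proved in a three-case appendix, an analysis of the strata where variables collide, and decay bounds quoted from [BCDK] and [BDKK, II].
3. *The symmetry of $\Psi_\lambda$ in $\lambda$.* This is quoted from [BCDK]. There it is deduced from the commutativity of the relativistic Baxter operators [BDKK, I], through a limit that requires uniform bounds on double sine functions.

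**The route through differential equations.** One can identify each integral separately with the Heckman–Opdam function. For (2) this goes back to Sawyer [S1]; see [S2, Theorem 2.1]. For (1) it is done in [HR, §7] and [BCDK]. This route needs the commuting differential operators, the eigenvalue equations for both integrals, the Heckman–Opdam uniqueness theory and a computation of the normalization.

**What is new.** I keep the idea of exchanging raising operators, and replace each of the three ingredients by a short elementary argument.

1. The exchange relation comes directly from one positive integral, (10) below, computed in two orders. No transformation formula is quoted and no limit is taken.
2. The estimates are unnecessary. For real parameters the whole argument is an identity in $(0,\infty]$, so the convergence of (1) follows from the evident convergence of (2).
3. The exchanges turn (1) into (2) with the spectral parameters in *reverse order*. This reversal forces the symmetry in $\lambda$.

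The proof also gives the exact domain (3) for every $\operatorname{Re}g>0$. For comparison, the estimates of [HR] for general $n$ require $\operatorname{Re}g\ge1$, and [BCDK] treats real $g>0$.

The tools are classical. Lemma 1 is the change of variables of Dixon [D] and Anderson [A], also used by Sawyer. Integrating a bilinear exponential in two orders is the device behind double Dirichlet averages [C] and the duality of hypergeometric integrals [GG]. For Dixon's general transformation see also [F, Exercises 4.2]. The statement of Lemma 2 is [CK, Proposition 3.2]. Both lemmas are proved in full here.

## 3. Proof of the theorem

### 3.1. Exponential variables

For tuples $a,b$ put

$$
[a]=\prod_i a_i,\qquad \Delta(a)=\prod_{i<j}|a_i-a_j|,\qquad R(a,b)=\prod_{i,j}(a_i+b_j),
$$

$$
\omega(a,b)=\Delta(a)^{1-2g}\,\Delta(b)\prod_{i,j}|a_i-b_j|^{g-1}.
$$

Let $W_m=\{0<a_1<\dots<a_m\}$, with $W_0$ a point. For $a\in W_m$ and $b\in W_{m-1}$ define

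$$
\begin{aligned}
A_s(a,b)&=\Gamma(g)^{m-1}\,[a]^s\,[b]^{g-s-1}\,\Delta(b)^{2g}\,R(a,b)^{-g},\\
B_s(a,b)&=\Gamma(g)^{1-m}\,[a]^s\,[b]^{-g-s}\,\omega(a,b)\,\mathbf 1_{b\prec a}.
\end{aligned}
$$

Integration against these kernels takes functions on $W_{m-1}$ to functions on $W_m$. The value of $m$ will be clear from context. On the constant function $1$ on $W_0$ the two operators agree:

$$
(A_s1)(a)=(B_s1)(a)=a^s.\tag{5}
$$

In (1), restrict each row to increasing order, which cancels the factorials. For consecutive rows put $a=e^{2\pi y_m}$ and $b=e^{2\pi y_{m-1}}$, entry by entry. Then

$$
D(y_m)=\frac{\Delta(a)}{[a]^{(m-1)/2}},\qquad (2\pi)^{m-1}dy_{m-1}=\frac{db}{[b]},
$$

$$
\mathrm{Ch}(y_m,y_{m-1})=\frac{R(a,b)}{[a]^{(m-1)/2}[b]^{m/2}},\qquad
\mathrm{Sh}(y_m,y_{m-1})=\frac{\prod_{i,j}|a_i-b_j|}{[a]^{(m-1)/2}[b]^{m/2}}.
$$

Put $s_m=\mathrm i\lambda_m$. The $m$-th factors of (1) and (2) become $A_{s_m}(a,b)\,db$ and $B_{s_m}(a,b)\,db$, each multiplied by $[a]^{(m-1)g/2}/[b]^{(m-2)g/2}$. These multipliers telescope. So, with $a=e^{2\pi x}$,

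$$
\Psi_\lambda(x)=[a]^{\frac{(n-1)g}2}(A_{s_n}\cdots A_{s_1}1)(a),\qquad
\Psi^*_\lambda(x)=[a]^{\frac{(n-1)g}2}(B_{s_n}\cdots B_{s_1}1)(a).\tag{6}
$$

**Convention.** Until Step 2 of §3.4, $g>0$ and the parameters $s,t,s_j$ are real. In this part $\Gamma(z)$ means $\int_0^\infty r^{z-1}e^{-r}dr$, which is $+\infty$ for $z\le0$. All integrands are nonnegative, so Tonelli's theorem allows any order of integration.

### 3.2. Partial fractions

**Lemma 1.** *Fix real $p_1<\dots<p_m$, and write $f_b(z)=\prod_j(z+b_j)\big/\prod_i(z+p_i)$.*

*(a) The identity $r f_b(z)=\sum_i\frac{u_i}{z+p_i}$ defines a bijection from $\{r>0,\ b\prec p\}$ onto $\{u\in(0,\infty)^m\}$. Under it,*

$$
\sum_i u_i=r,\qquad [u]^{g-1}du=r^{mg-1}\,\omega(p,b)\,dr\,db .
$$

*(b) The identity $f_b(z)=1+\sum_i\frac{u_i}{z+p_i}$ defines a bijection from $\{p_1<b_1<\dots<p_m<b_m\}$ onto $\{u\in(0,\infty)^m\}$. Under it,*

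$$
[u]^{g-1}du=\omega(p,b)\,db .
$$

*Proof.* Let $P(z)=r\prod_j(z+b_j)$, with $r=1$ in case (b). Taking residues gives

$$
u_i=\frac{P(-p_i)}{\prod_{k\ne i}(p_k-p_i)}=r\,\frac{\prod_j(b_j-p_i)}{\prod_{k\ne i}(p_k-p_i)}.\tag{7}
$$

The numerator and the denominator each have exactly $i-1$ negative factors, so $u_i>0$.

Conversely, suppose all $u_i>0$. The function $w\mapsto\sum_i u_i/(p_i-w)$ increases from $-\infty$ to $+\infty$ on each interval $(p_i,p_{i+1})$, and from $-\infty$ to $0$ on $(p_m,\infty)$. The $b_j$ are the points where it equals $0$ in case (a), or $-1$ in case (b). This gives the inverse map. In case (a), letting $z\to\infty$ gives $\sum_i u_i=r$.

Now pass from $(r,b)$, or from $b$, to the coefficients of $1,z,\dots,z^{m-1}$ in $P$. This map has Jacobian $\pm r^{m-1}\Delta(b)$, because the elementary symmetric functions of $b$ have Jacobian $\pm\Delta(b)$. The map from these coefficients to the values $P(-p_i)$ is affine, with Vandermonde determinant $\pm\Delta(p)$. The denominators in (7) have product $\pm\Delta(p)^2$.

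Hence the absolute Jacobian of $u$ is $r^{m-1}\Delta(b)/\Delta(p)$. By (7), $[u]=r^m\Delta(p)^{-2}\prod_{i,j}|p_i-b_j|$. Both formulas follow. ∎

Integrating $e^{-\sum u_i}[u]^{g-1}$ by means of (a) gives

$$
\int_{b\prec p}\omega(p,b)\,db=\frac{\Gamma(g)^m}{\Gamma(mg)}.\tag{8}
$$

### 3.3. One integral in two orders

**Lemma 2.** *For $m\ge2$, as kernels on $W_m\times W_{m-2}$,*

$$
A_sB_t=\Gamma(g+t-s)\,\Gamma(g+s-t)\;B_tA_s .
$$

*Proof.* Fix $a\in W_m$ and $c\in W_{m-2}$. Put $c_0=0$ and $\hat c=(c_0,c_1,\dots,c_{m-2})$. From the definitions,

$$
R(b,\hat c)=[b]\,R(b,c),\qquad
\Delta(b)^{2g}[b]^{g-1}\omega(b,c)=\Delta(c)^{2g}[c]^{2g-1}\omega(\hat c,b).
$$

Multiplying out the kernels, with $H=[a]^s[c]^{g-s-1}\Delta(c)^{2g}$, we get

$$
\begin{aligned}
(A_sB_t)(a,c)&=\Gamma(g)\,H\,I_1,&\quad I_1&=\int_{b_1>0,\ c\prec b}\Big(\frac{[b]}{[c]}\Big)^{t-s}R(a,b)^{-g}\,\omega(\hat c,b)\,db,\\
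(B_tA_s)(a,c)&=\Gamma(g)^{-1}H\,I_2,&\quad I_2&=\int_{b\prec a}\Big(\frac{[a]}{[b]}\Big)^{t-s}R(b,\hat c)^{-g}\,\omega(a,b)\,db.
\end{aligned}\tag{9}
$$

Consider the following integral over positive $u=(u_1,\dots,u_m)$ and $v=(v_0,\dots,v_{m-2})$:

$$
J=\iint v_0^{\,t-s}\,[u]^{g-1}[v]^{g-1}\exp\Big(-\sum_i u_i-\sum_{i,k}\frac{u_iv_k}{a_i+c_k}\Big)\,du\,dv.\tag{10}
$$

*Integrate over $u$ first.* Euler's integral gives

$$
J=\Gamma(g)^m\int v_0^{\,t-s}\prod_i\Big(1+\sum_k\frac{v_k}{a_i+c_k}\Big)^{-g}[v]^{g-1}dv .
$$

Apply Lemma 1(b) to $v$, with $p=\hat c$. The range of $b$ is that of $I_1$. By (7), $v_0=[b]/[c]$. The product of the brackets is $\prod_i f_b(a_i)=R(a,b)/R(a,\hat c)$. Therefore

$$
J=\Gamma(g)^m\,R(a,\hat c)^g\,I_1 .
$$

*Integrate over $v$ first.* With $L_k=\sum_i u_i/(a_i+c_k)$, Euler's integral gives

$$
J=\Gamma(g+t-s)\,\Gamma(g)^{m-2}\int e^{-\sum u_i}\,L_0^{\,s-t}\prod_{k=0}^{m-2}L_k^{-g}\;[u]^{g-1}du .
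$$

Apply Lemma 1(a) with $p=a$. Then $L_k=rf_b(c_k)$, so

$$
L_0=r\,\frac{[b]}{[a]},\qquad \prod_{k=0}^{m-2}L_k=r^{m-1}\frac{R(b,\hat c)}{R(a,\hat c)} .
$$

The total power of $r$ is $(s-t)-(m-1)g+(mg-1)=g+s-t-1$. Integrating over $r$ gives

$$
J=\Gamma(g+t-s)\,\Gamma(g+s-t)\,\Gamma(g)^{m-2}\,R(a,\hat c)^g\,I_2 .
$$

Comparing the two values of $J$ and using (9) proves the lemma. ∎

### 3.4. Conclusion

Put $G(s)=\prod_{j\ne k}\Gamma(g+s_j-s_k)$.

**Step 1: reversal.** We claim that

$$
A_{s_n}\cdots A_{s_1}1=G(s)\;B_{s_1}\cdots B_{s_n}1 .\tag{11}
$$

For $n=1$ this is (5). For $n>1$, by induction, the left side equals

$$
G(s_1,\dots,s_{n-1})\;A_{s_n}B_{s_1}\cdots B_{s_{n-1}}1 .
$$

Move $A_{s_n}$ to the right end with Lemma 2. This produces the remaining factors $\Gamma(g+s_j-s_n)\Gamma(g+s_n-s_j)$, $j<n$, of $G(s)$. Replacing $A_{s_n}1$ by $B_{s_n}1$ gives (11).

The value $(B_{s_1}\cdots B_{s_n}1)(a)$ is positive and finite for all real $s_j$. Indeed, all its integration variables lie between $a_1$ and $a_n$, so the powers of $[\,\cdot\,]$ are bounded, and the weights $\omega$ integrate row by row by (8). Hence the left side of (11) is finite exactly when $G(s)$ is finite, that is, when $|s_j-s_k|<g$ for all $j,k$.

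**Step 2: complex parameters.** Now let $g$ and the $s_j=\mathrm i\lambda_j$ be complex, with $\operatorname{Re}g>0$. Up to a positive constant, the modulus of each integrand above is the same integrand with all parameters replaced by their real parts. So Step 1 and (6) prove both convergence statements of the theorem.

Assume (3) from now on, and consider the integrals at the real parts of the parameters. Each integral $J$ used in Step 1 is finite, since its gamma factors are finite and $I_2<\infty$ by (8). Each product of $A$'s and $B$'s met in Step 1, applied to $1$, is a finite multiple of a product of $B$'s applied to $1$, and so is finite too.

Thus all the corresponding complex integrals converge absolutely. The same computation, with Fubini's theorem in place of Tonelli's, proves (11) throughout the domain (3).

**Step 3: symmetry.** In this domain $G$ is symmetric, finite and nonzero. So by (11), a permutation of the $s_j$ preserves the function $A_{s_n}\cdots A_{s_1}1$ if and only if it preserves $B_{s_1}\cdots B_{s_n}1$. We show by induction on $n$ that every permutation does.

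The case $n=1$ is trivial. For $n=2$,

$$
(A_{s_2}A_{s_1}1)(a)=\Gamma(g)\int_0^\infty b^{s_1}\Big(\frac{a_1a_2}{b}\Big)^{s_2}\Big(a_1+a_2+b+\frac{a_1a_2}{b}\Big)^{-g}\frac{db}{b},
$$

and the substitution $b\mapsto a_1a_2/b$ interchanges $s_1$ and $s_2$.

Let $n\ge3$. By the induction hypothesis, the left side of (11) is symmetric in $s_1,\dots,s_{n-1}$, and the right side is symmetric in $s_2,\dots,s_n$. Together these symmetries include every adjacent transposition, so both sides are fully symmetric.

We may therefore reverse the order of the parameters on the right of (11). By (6), the result is (4). The theorem is proved. ∎

## 4. Addendum: the Baxter operators

This section is not needed for the theorem. It shows that the same computation also gives the second theorem of [CK, §3]. Define

$$
(Q_\pm(\mu)f)(x)=\Big(\frac{2\pi}{\Gamma(g)}\Big)^nD(x)^{1-2g}\int e^{2\pi\mathrm i\mu(\underline x-\underline y)}\,D(y)\,\mathrm{Sh}(x,y)^{g-1}f(y)\,dy .
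$$

Here $y\in\mathbb R^n$ ranges over $x_1<y_1<\dots<x_n<y_n$ for $Q_+$, and over $y_1<x_1<\dots<y_n<x_n$ for $Q_-$.

**Proposition.** *Assume $\operatorname{Re}g>0$ and (3), and fix a sign. Suppose that all the numbers $z_j=\frac{1-g}2\pm\mathrm i(\mu-\lambda_j)$ have positive real part. Then, with absolute convergence,*

$$
Q_\pm(\mu)\Psi_\lambda=\prod_{j=1}^n\frac{\Gamma(z_j)}{\Gamma(z_j+g)}\;\Psi_\lambda .
$$

For real $\lambda$ and $\mu$ the hypothesis reads $0<\operatorname{Re}g<1$, and this is [CK, Theorem 3.2].

*Proof.* The reflection $x\mapsto(-x_n,\dots,-x_1)$ turns $Q_-(\mu)$ into $Q_+(-\mu)$ and $\Psi_\lambda$ into $\Psi_{-\lambda}$. So it suffices to treat $Q_+$.

Put $t=\mathrm i\mu+\frac{1-g}2$, so that $z_j=t-s_j$. Pass to exponential variables and remove the prefactor in (6). Then $Q_+(\mu)$ in $m$ variables has the kernel

$$
C_t(a,b)=\Gamma(g)^{-m}[a]^t[b]^{-g-t}\,\omega(a,b)\quad\text{on }a_1<b_1<\dots<a_m<b_m .
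$$

For $m=0$ it is the identity.

First take real $g>0$ and real $t>s$. Let $a\in W_m$, $c\in W_{m-1}$ and $\hat c=(0,c)$. Exactly as in (9),

$$
(A_sC_t)(a,c)=H\,I_1',\qquad (C_tA_s)(a,c)=\Gamma(g)^{-1}H\,I_2'.
$$

Here $I_1'$ and $I_2'$ have the integrands of $I_1$ and $I_2$. Their domains are $b\prec\hat c$ and $a_1<b_1<\dots<a_m<b_m$, respectively. By (8), $I_1'$ is finite.

Let $J'$ be the integral (10) with $v=(v_0,\dots,v_{m-1})$ and with $\sum_i u_i$ replaced by $\sum_k v_k$. Integrating over $u$ first and applying Lemma 1(a) to $v$, with $p=\hat c$, gives

$$
J'=\Gamma(g)^m\,\Gamma(t-s)\,R(a,\hat c)^g\,I_1' .
$$

Integrating over $v$ first and applying Lemma 1(b) with $p=a$ gives

$$
J'=\Gamma(g)^{m-1}\,\Gamma(g+t-s)\,R(a,\hat c)^g\,I_2' .
$$

Hence

$$
C_tA_s=\frac{\Gamma(t-s)}{\Gamma(g+t-s)}\,A_sC_t .
$$

Moving $C_t$ to the right end of $C_tA_{s_n}\cdots A_{s_1}1$ proves the formula for real $g,t,s_j$, with every integral finite. The complex case follows as in Step 2. ∎
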